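\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{summ*}{Summary}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\stabsys}{\operatorname{stabsys}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Stable systolic inequalities and the cup product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Brunnbauer's theorem that the volume of a closed orientable manifold bounds its stable $k$-systole exactly when some product of real cohomology classes of degree $k$ is nonzero in the top degree. The metrics of small volume are obtained from sums of pullbacks under explicit selfmaps of a triangulation. Classifying spaces, loop spaces and homotopy groups of spheres are not used.

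The same computation bounds the stable systolic constant in terms of the cup product numbers. The bound is sharp for complex projective spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $M$ is a connected closed smooth $n$-manifold and $1\leq k\leq n-1$. Given a Riemannian metric $g$, the \emph{stable norm} of a class in $H_k(M;\R)$ is the infimum of $\sum_i|r_i|\Vol_k(s_i)$ over the real Lipschitz cycles $\sum_i r_is_i$ that represent it. The \emph{stable $k$-systole} $\stabsys_k(M,g)$ is the least stable norm of a nonzero element of the integral lattice $H_k(M;\Z)_\R$. The \emph{stable $k$-systolic constant} is
\[ \sigma_k^{st}(M):=\inf_g\frac{\Vol(M,g)}{\stabsys_k(M,g)^{n/k}}, \]
with the convention that it is zero if the Betti number $b:=b_k(M)$ is zero. Our subject is the following characterization of the manifolds for which this constant is positive.

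\begin{thm}[\cite{Br08a}, Theorem 1.2]\label{main}
Let $M$ be orientable. Then $\sigma_k^{st}(M)>0$ if and only if $n=kp$ for an integer $p$ and some product of $p$ classes from $H^k(M;\R)$ is nonzero in $H^n(M;\R)$.
\end{thm}

Sufficiency of the condition is due to Gromov (\cite{Gr83}, 7.4.C). Necessity was proved by Babenko for $k=1$ (\cite{Ba92}, Theorem 8.2) and by Brunnbauer in general. Following Katz and Suciu \cite{KS99}, Brunnbauer maps $M$ to a power of $S^k$ or of $\Omega S^{k+1}$, according to the parity of $k$. The map is built skeleton by skeleton, using Serre's finiteness theorem and selfmaps that annihilate homotopy groups. The James model of $\Omega S^{k+1}$, its cohomology ring, and a compression lemma from \cite{Br08b} then serve to push the map into the $(n-1)$-skeleton. The later results of Dranishnikov and Rudyak \cite{DR09} take the same route, with the map supplied by rationalization.

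We will work on $M$ itself. For $k\geq2$, adding up the pullbacks of one metric under $N$ selfmaps homotopic to the identity multiplies the stable systole by at least $N$. For suitable maps, $M$ falls into metric products of simplices, and $O(N^q)$ of these have $q$ factors. Factors of dimension less than $k$ can be given volume zero. So only the products of $k$-simplices contribute to the order $N^{n/k}$, and their signed count is the simplicial formula for the cup product. Cancelling opposite signs leads to the following estimate.

\begin{thm}\label{bound}
Let $M$ be oriented, with $n\geq3$ and $b>0$, and let $\beta_1,\ldots,\beta_b$ be a basis of the lattice $H^k(M;\Z)_\R$. If $k$ does not divide $n$, then $\sigma_k^{st}(M)=0$. If $n=kp$, then
\[ \sigma_k^{st}(M)\leq\frac1{p!}\sum_{i_1,\ldots,i_p=1}^b\bigl|\langle\beta_{i_1}\smile\cdots\smile\beta_{i_p},[M]\rangle\bigr|. \]
\end{thm}

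For $\mathbb{C}\mathrm{P}^p$ and $k=2$ the right-hand side is $1/p!$, which is the exact value (\cite{Gr99}, Theorem 4.36). The argument also recovers Brunnbauer's result on nonorientable manifolds, in the following form.

\begin{thm}[\cite{Br08a}, Theorem 1.3]\label{nonor}
If $M$ is nonorientable, then it has metrics of arbitrarily small volume with $\stabsys_k(M,g)\geq1$ for all $2\leq k\leq n-1$ such that $b_k(M)>0$.
\end{thm}

The subdivision into products of simplices is classical. The cancellation is a version of Hopf's trick, which also underlies the compression lemma of the earlier proofs; it is proved here in the form we need. What appears to be new is the sum of pullback metrics, which replaces the homotopy theory, and the inequality of Theorem \ref{bound}. The homological invariance theorem of \cite{Br08a} is not treated.

Section \ref{pairs} contains three lemmata on forms and degenerate metrics, and section \ref{prisms} describes the selfmaps. Theorems \ref{bound} and \ref{main} are proved in section \ref{proofs}. Section \ref{nonorientable}, which is not needed for them, gives the changes required for Theorem \ref{nonor}.

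\section{Three lemmata on dominated forms}\label{pairs}

A \emph{semimetric} is a smooth positive semidefinite symmetric $2$-tensor. Its volume is defined as for a metric, and the points where it is degenerate contribute nothing.

\begin{defn}
A semimetric $h$ \emph{dominates} a $k$-form $\alpha$ if $|\alpha(v_1,\ldots,v_k)|\leq|v_1|_h\cdots|v_k|_h$ for all tangent vectors. A \emph{pair} $(\omega,h)$ consists of a smooth closed $k$-form $\omega$ with values in $\R$ or $\R^b$ and a semimetric $h$ that dominates every component of $\omega$. The \emph{class} of the pair is the de Rham class of $\omega$.
\end{defn}

Pairs pull back to pairs under all smooth maps. Moreover, if $k\geq2$ and $h_j$ dominates $\alpha_j$ for each $j$, then $h=\sum_jh_j$ dominates $\sum_j\alpha_j$. Indeed, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_j|v_1|_{h_j}\cdots|v_k|_{h_j}\leq\Bigl(\sum_j|v_1|_{h_j}|v_2|_{h_j}\Bigr)|v_3|_h\cdots|v_k|_h\leq|v_1|_h\cdots|v_k|_h.
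\end{equation}

\begin{lem}\label{calibration}
Let $\beta_1,\ldots,\beta_b$ be a basis of $H^k(M;\Z)_\R$, and let $(\omega,h)$ be a pair on $M$ of class $(N\beta_1,\ldots,N\beta_b)$, where $N>0$. Then $\sigma_k^{st}(M)\leq\Vol(M,h)/N^{n/k}$.
\end{lem}

This is the usual calibration argument, combined with Babenko's way of perturbing a degenerate metric (\cite{Ba92}, Proposition 2.2).

\begin{proof}
Fix a metric $g_0$. For $t>0$ the metric $h+tg_0$ dominates each component $\omega_i$. If a real cycle represents a nonzero lattice element, then some $\omega_i$ has integral of absolute value at least $N$ over it. Hence $\stabsys_k(M,h+tg_0)\geq N$. Let $t$ tend to zero.
\end{proof}

\begin{lem}\label{extension}
Let $X$ be a compact manifold, possibly with boundary, and let $U$ be an open neighbourhood of a compact set $K\subset X$. Let $(\omega,h)$ be a pair on $U$ whose class is the restriction of a class $\beta$ on $X$. Then some pair of class $\beta$ on $X$ agrees with $(\omega,h)$ near $K$.
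\end{lem}

\begin{proof}
Represent $\beta$ by a form $\omega'$, and write $\omega-\omega'=d\eta$ on $U$. Choose smooth functions $\chi_1,\chi_2:X\to[0,1]$ supported in $U$, with $\chi_2=1$ near $K$ and $\chi_1=1$ near the support of $\chi_2$. Take the form $\omega'+d(\chi_1\eta)$ and the semimetric $\chi_1h+(1-\chi_2)g$, where $g$ is a metric large enough to dominate this form.
\end{proof}

The last lemma removes the volume of two discs that are mirror images of each other. Let $D\subset\R^n$ be a closed round disc and $y\in\partial D$.

\begin{lem}\label{cancellation}
Let $n\geq3$, and let $(\omega,h)$ be a pair on $M$. Let $B\subset M$ be an open ball and $\psi_\pm:D\to B$ embeddings of opposite orientations, with disjoint images $D_\pm$, such that
\[ \psi_+^*(\omega,h)=\psi_-^*(\omega,h). \]
Let $\gamma\subset B$ be an embedded arc from $\psi_+(y)$ to $\psi_-(y)$ that meets $D_\pm$ only at its ends, transversally to $\partial D_\pm$. If $k=1$, assume that $\int_\gamma\omega=0$. Then the pair can be changed on a compact subset of $B$, keeping its class, so that the volume drops by $\Vol(D_+\cup D_-,h)$.
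\end{lem}

The idea is Hopf's (\cite{Ho30}; see also \cite{Ep66} and \cite{Br08b}, section 2.1). We carry it out by two surgeries that undo each other.

\begin{proof}
First we show how to \emph{flatten} a pair along a closed submanifold $S$ with a tubular neighbourhood $S\times\R^r$, $r\geq1$. Let $\theta:[0,\infty)\to[0,1]$ be smooth and nondecreasing, zero exactly on $[0,1]$, and one on $[2,\infty)$. Pull the pair back by the map $(s,z)\mapsto(s,\theta(|z|)z)$, extended by the identity. This map is homotopic to the identity relative to $S$. It projects the tube $|z|\leq1$ to $S$ and takes the complement of the tube diffeomorphically onto the complement of $S$. So the class and the volume are unchanged, and on the tube the new pair is pulled back from $S$.

Flatten along $\partial D_+\cup\partial D_-$. This changes neither $\int_\gamma\omega$ nor the volume outside the discs. Remove the interiors of the discs and identify their boundaries by $\psi_-\circ\psi_+^{-1}$. The pair descends to a smooth pair, and the volume has dropped by the required amount.

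Since the orientations are opposite, $B$ has become $B\,\#\,(S^1\times S^{n-1})$, and $\gamma$ closes up to a circle $C$ that we may take to be $S^1\times\{\mathrm{pt}\}$. Flatten along $C$. The form $\omega|_C$ is exact: it vanishes if $k\geq2$, and has integral zero if $k=1$. Regard $C$ as $\partial D^2$ and extend the pair on $C$ radially to a collar. By Lemma \ref{extension}, it then extends over $D^2$. Now replace a thin tube $C\times D^{n-1}$ by $D^2\times S^{n-2}$, equipped with the pair pulled back from $D^2$. The result is a smooth pair. The volume is unchanged, because the semimetric has rank at most $2<n$ on both pieces.

The second surgery turns the summand $S^1\times S^{n-1}$ into
\[ (S^1\times D^{n-1})\cup(D^2\times S^{n-2})=S^n. \]
This is the standard cancellation of a $1$-handle by a $2$-handle running over it once (\cite{Mi65}, Theorem 5.4). Thus we have recovered $M$, by a diffeomorphism that is the identity outside a compact subset of $B$. The old and the new form differ by a closed $k$-form with compact support in $B$. As $H^k_c(\R^n)=0$ for $k<n$, their classes agree.
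\end{proof}

\section{Simplices and their prisms}\label{prisms}

This section describes the \emph{prismatic subdivision}, a geometric form of the iterated Alexander--Whitney diagonal. It can be found, for instance, in \cite{MS02}, section 5, and in \cite{AD08}.

Fix a smooth triangulation of $M$. Order its vertices and orient all simplices accordingly. On a simplex $[v_0,\ldots,v_d]$ with barycentric coordinates $t_0,\ldots,t_d$ we use the coordinates
\[ x_r:=t_0+\cdots+t_{r-1},\qquad 0\leq x_1\leq\cdots\leq x_d\leq1. \]
They give the orientation of the simplex up to the sign $(-1)^d$.

Let $m\geq1$ and $I_j:=[\frac{j-1}m,\frac jm]$ for $j=1,\ldots,m$. Let $\varphi_j:[0,1]\to[0,1]$ be equal to $0$ to the left of $I_j$, to $mx-j+1$ on $I_j$, and to $1$ to the right of $I_j$. Define $\Phi_j:M\to M$ on each simplex by
\[ \Phi_j(x_1,\ldots,x_d):=(\varphi_j(x_1),\ldots,\varphi_j(x_d)). \]
Faces are given by equations $x_1=0$, $x_r=x_{r+1}$ and $x_d=1$, so these formulas agree on common faces. The map $\Phi_j$ is Lipschitz. It preserves every simplex and is therefore homotopic to the identity.

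The hyperplanes $x_r=j/m$ cut each $n$-simplex $\Delta=[v_0,\ldots,v_n]$ into \emph{prisms}. A prism $P\subset\Delta$ is specified by integers $0=r_0<\cdots<r_q=n$ and a \emph{label} $J=(j_1<\cdots<j_q)$. It consists of the points with
\[ x_r\in I_{j_l}\quad\text{for }r_{l-1}<r\leq r_l,\quad l=1,\ldots,q. \]
On $P$, the map $\Phi_{j_l}$ rescales the $l$-th group of coordinates, sets the earlier ones to $0$, and sets the later ones to $1$. So it maps $P$ onto the face $\tau_l:=[v_{r_{l-1}},\ldots,v_{r_l}]$, and the rescaled group becomes the coordinate system of that face.

\begin{summ*}
On a prism $P$ with label $(j_1,\ldots,j_q)$, the map
\[ (\Phi_{j_1},\ldots,\Phi_{j_q}):P\longrightarrow\tau_1\times\cdots\times\tau_q \]
is an orientation preserving affine isomorphism, and all other $\Phi_j$ are constant. The \emph{factors} $\tau_l$ are simplices of the fixed triangulation, of positive dimensions adding up to $n$. As $m\to\infty$, there are $O(m^q)$ prisms with $q$ factors.
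\end{summ*}

\section{Metrics of small volume}\label{proofs}

\begin{proof}[Proof of Theorem \ref{bound}]
\emph{Step 1: one pair for each class.} Choose a smooth function $\lambda\geq0$ on $\R^k$, supported in the open unit ball, with $\int\lambda^k=1$. Call the pair $(\lambda^k\,dz_1\wedge\cdots\wedge dz_k,\ \lambda^2|dz|^2)$ a \emph{bump}. Its integral and its volume both equal one.

Represent $\beta_i$ by an integral simplicial cocycle $c_i$. In the interior of each $k$-simplex $\tau$ choose $|c_i(\tau)|$ disjoint charts $\R^k\hookrightarrow\tau$, oriented according to the sign of $c_i(\tau)$, and put a bump in each. Pull the bumps back to thin tubular neighbourhoods and extend by zero. This gives a pair on an open neighbourhood $U$ of the $k$-skeleton, and we may assume that $U$ deformation retracts to the skeleton. The form has integral $c_i(\tau)$ over each $\tau$, so its class is $\beta_i|_U$.

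By Lemma \ref{extension}, there is thus a pair $(\alpha_i,h_i)$ of class $\beta_i$ on $M$ whose restriction to the $k$-skeleton consists of the bumps and is zero elsewhere. If $k=1$, we replace $h_i$ by $\alpha_i\otimes\alpha_i$, which does not affect this description.

\smallskip
\emph{Step 2: the sum of the pullbacks.} Let $N$ be a positive integer, with $N=1$ if $k=1$. Put $m:=bN$, read the indices of $\beta_j,c_j,\alpha_j,h_j$ modulo $b$, and set
\begin{equation}\label{sum}
\omega_i:=\sum_{\substack{1\leq j\leq m\\ j\equiv i\bmod b}}\Phi_j^*\alpha_i\quad(i=1,\ldots,b),\qquad h:=\sum_{j=1}^m\Phi_j^*h_j.
\end{equation}
For the moment, $\omega=(\omega_1,\ldots,\omega_b)$ and $h$ are defined only inside the prisms. By section \ref{prisms}, $h$ is a product semimetric on each prism, so
\[ \Vol(P,h)=\Vol(\tau_1,h_{j_1})\cdots\Vol(\tau_q,h_{j_q}). \]
This is bounded independently of $N$, and it vanishes if a factor has dimension less than $k$.

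Call a prism \emph{principal} if all its factors have dimension $k$, and let $R$ be the total volume of the other prisms. A nonprincipal prism of positive volume has $qk\leq n-1$. If $k=1$, there is no such prism, since the $h_j$ have rank at most one. Therefore
\begin{equation}\label{rest}
R=O\bigl(N^{(n-1)/k}\bigr)\quad\text{if }k\geq2,\qquad R=0\quad\text{if }k=1.
\end{equation}

\smallskip
\emph{Step 3: the principal prisms.} These exist only if $n=kp$. In that case each $n$-simplex $\Delta=[v_0,\ldots,v_n]$ contains exactly one for each label $J=(j_1<\cdots<j_p)$. A choice of one bump of $(\alpha_{j_l},h_{j_l})$ in $\tau_l$ for every $l$ gives a product chart $\psi:(\R^k)^p\hookrightarrow P$. Restrict it to the disc $D$ of radius $\sqrt p$, which contains the product of the unit balls.

The discs obtained in this way are disjoint, have volume one each, and carry all the volume of the principal prisms. The pair $\psi^*(\omega,h)$ depends only on $J$. Counted with their orientations in $M$, the number of discs with label $J$ is
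\begin{equation}\label{cup}
\sum_\Delta\epsilon(\Delta)\prod_{l=1}^pc_{j_l}\bigl([v_{(l-1)k},\ldots,v_{lk}]\bigr)=\langle\beta_{j_1}\smile\cdots\smile\beta_{j_p},[M]\rangle=:Q_J,
\end{equation}
where $\sum_\Delta\epsilon(\Delta)\Delta$ is the fundamental cycle. This equality is the definition of the simplicial cup product.

\smallskip
\emph{Step 4: smoothing.} Keep $N$ fixed. In \eqref{sum}, replace each $\Phi_j$ by a homotopic smooth map $F_j$ that equals $\Phi_j$ outside the $\delta$-neighbourhood of the prism boundaries and has a Lipschitz bound independent of $\delta$. (Embed $M$ in a Euclidean space, mollify $\Phi_j$ at scale $\delta$, interpolate with $\Phi_j$ using a cutoff function of gradient $O(1/\delta)$, and project back to $M$.) The new $h$ is bounded independently of $\delta$. Given $\varepsilon>0$, we can thus choose $\delta$ so small that the discs are untouched and the volume outside them is at most $R+\varepsilon$.

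Now $\omega$ is smooth and closed. It represents $(N\beta_1,\ldots,N\beta_b)$, because the $F_j$ are homotopic to the identity. Each $\omega_i$ is dominated by $h$: for $k\geq2$ by \eqref{CS}, and for $k=1$ because $\omega_i=F_i^*\alpha_i$ has only one summand. So $(\omega,h)$ is a pair.

If $k$ does not divide $n$, there are no discs, and Lemma \ref{calibration} gives $\sigma_k^{st}(M)\leq(R+\varepsilon)/N^{n/k}$. By \eqref{rest}, this tends to zero as $N\to\infty$, which proves the first assertion.

\smallskip
\emph{Step 5: cancellation.} Let $n=kp$. By \eqref{cup}, all but $|Q_J|$ of the discs with label $J$ can be grouped into couples $\psi_\pm$ of opposite orientations. Let $y\in\partial D$ be a point whose $p$ components are unit vectors, and join $\psi_+(y)$ to $\psi_-(y)$ by a path $\gamma$ for each couple.

If $k=1$, we need to adjust these paths. Each end of $F_i\circ\gamma$ is a vertex, or is joined to a vertex by a segment of an edge that contains only whole bumps of $\alpha_i$. Since $\alpha_i$ also has an integer integral over every edge, $\int_\gamma\omega_i=\int_{F_i\circ\gamma}\alpha_i$ is an integer. The classes $[\omega_i]=\beta_i$ form a basis of $H^1(M;\Z)$, so every vector in $\Z^b$ is the integral of $\omega$ over a loop. Adding a loop to $\gamma$, we obtain $\int_\gamma\omega=0$.

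As $n\geq3$, general position lets us homotope the paths, with fixed ends, to disjoint embedded arcs that meet the discs only at their ends, transversally. Thin regular neighbourhoods of the sets $D_+\cup\gamma\cup D_-$ are then disjoint balls. Apply Lemma \ref{cancellation} in each of them. We get a pair of the same class and of volume at most
\[ R+\varepsilon+\sum_J|Q_J|\ \leq\ R+\varepsilon+\frac{N^p}{p!}\sum_{i_1,\ldots,i_p=1}^b\bigl|\langle\beta_{i_1}\smile\cdots\smile\beta_{i_p},[M]\rangle\bigr|. \]
Here we used that permuting the factors changes a cup product only by a sign, and that each residue modulo $b$ occurs $N$ times among $1,\ldots,m$. Apply Lemma \ref{calibration}, let $\varepsilon\to0$, and let $N\to\infty$ if $k\geq2$. By \eqref{rest}, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $b=0$, both conditions fail, so let $b>0$. Suppose that the cohomological condition fails. Then $n\geq3$, since for surfaces it holds by Poincar\'e duality. Theorem \ref{bound} gives $\sigma_k^{st}(M)=0$.

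For completeness we recall Gromov's argument for the other direction, in the form of \cite{HK24}, Theorem 5.4. It uses two classical facts. First, the norm on $H^k(M;\R)$ dual to the stable norm is the infimum of the comass over the forms in a class (\cite{Fe74}, 4.10). Here the comass of a form is its largest value on $k$-tuples of unit vectors. Second, suppose that the shortest nonzero vector of a lattice in a $b$-dimensional normed space has norm $s$. Then, by Mahler's transference theorem (\cite{Ca59}, chapter VIII), the dual lattice contains $b$ linearly independent vectors of norm less than $C_b/s$, where $C_b$ depends only on $b$.

Let $g$ be a metric and $s:=\stabsys_k(M,g)$. By these facts, $H^k(M;\R)$ is spanned by integral classes represented by forms of comass at most $C_b/s$. If some $p$-fold product is nonzero, then by multilinearity so is the product of the classes of $p$ such forms $\eta_1,\ldots,\eta_p$. Its value on $[M]$ is an integer, and hence
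\[ 1\leq\Bigl|\int_M\eta_1\wedge\cdots\wedge\eta_p\Bigr|\leq n!\,(C_b/s)^p\,\Vol(M,g). \]
Thus $\sigma_k^{st}(M)\geq1/(n!\,C_b^p)>0$.
\end{proof}

\section{The nonorientable case}\label{nonorientable}

Lemmata \ref{extension} and \ref{cancellation} hold, with the same proofs, when the components of $\omega$ have different degrees between $2$ and $n-1$. This lets us treat all these degrees at once.

\begin{proof}[Proof of Theorem \ref{nonor}]
List bases of the lattices $H^k(M;\Z)_\R$, $2\leq k\leq n-1$, as a single sequence of classes $\beta_i$ of degrees $k_i$. If the list is empty, there is nothing to prove. Construct $(\alpha_i,h_i)$ as in Step 1, with $k_i$ in place of $k$. Put $m:=\sum_iN^{k_i}$ and allot $N^{k_i}$ of the indices $j$ to $\beta_i$. Define $(\omega,h)$ by \eqref{sum}, with this allotment in place of the residues modulo $b$, and smooth it as in Step 4. Then $\omega_i$ represents $N^{k_i}\beta_i$ and is dominated by $h$.

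There are $O(N^{k_{i_1}+\cdots+k_{i_q}})$ prisms whose label has its entries allotted to $\beta_{i_1},\ldots,\beta_{i_q}$, in this order. Before smoothing, such a prism has volume zero unless $\dim\tau_l\geq k_{i_l}$ for all $l$. Those for which one of these inequalities is strict have total volume $O(N^{n-1})$. As in Step 3, the volume of the others is carried by discs of volume one, on which the pair depends only on $(i_1,\ldots,i_q)$.

Since $M$ is nonorientable, any two discs can be joined by an arc along which their orientations are opposite. So Lemma \ref{cancellation} leaves at most one disc for each of the finitely many sequences $(i_1,\ldots,i_q)$. As in the proof of Lemma \ref{calibration}, we obtain a metric of volume $O(N^{n-1})$ with $\stabsys_k\geq N^k$ in all the degrees considered. Divide all lengths by $N$ and let $N\to\infty$.
\end{proof}

\end{document}
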